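\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\M}{\mathfrak M}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ov}{\overline}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\pol}{\mathrm{pol}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\rad}{rad}
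\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Weyl}{Weyl}

\begin{document}
\title[Finite SUSY $W$-algebras at all levels]{Finite Supersymmetric $W$-algebras of Odd Nilpotent Elements at All Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be an odd nilpotent element of a basic classical Lie superalgebra $\s$, not necessarily contained in a copy of $\mf{osp}(1|2)$. We prove that $e$ has a good grading, apart from an explicit family of exceptions in $\mf{psl}(n|n)$, and that the resulting finite supersymmetric $W$-algebra does not depend on the grading. At every non-critical level this algebra is the tensor product of the finite $W$-superalgebra of $E=\frac12[e,e]$ with the Weyl--Clifford superalgebra on the parity shift of the Duflo--Serganova homology of the centralizer of $E$. At the critical level it is the algebra of noncommutative differential forms on an odd Slodowy slice. We classify its finite-dimensional simple modules at the critical level for every such $e$, and all its simple modules when $e$ is principal.
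\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A nilpotent element of a reductive Lie algebra determines a finite $W$-algebra \cite{Ko78,Pr02,GG02}. By a theorem of Skryabin \cite[Appendix]{Pr02}, its modules form a category of generalized Whittaker modules. In the supersymmetric (SUSY) theory one starts instead from a basic classical Lie superalgebra $\s$ and an \emph{odd} nilpotent element $e$; see \cite{MRS21} for the affine version. The Lie superalgebra to be reduced is a central extension
\[
\g=\s\otimes\Lambda(\theta)\oplus\C z
\]
of the Takiff superalgebra with one odd indeterminate $\theta$. The scalar $c$ by which $z$ acts is the \emph{level}, and $c=0$ is the \emph{critical level}.

Chen, Cheng and Suh \cite{CCS} introduced the finite SUSY $W$-algebra $\SW_c(\s,e)$ for a \emph{neat} element $e$, that is, an odd highest weight vector of a subalgebra $\mf{osp}(1|2)$. For $e$ principal and $c\ne0$, they identified its modules with Whittaker modules over $\s$, and hence with modules over the principal finite $W$-superalgebra of $E=\frac12[e,e]$. Genra, Song and Suh \cite{GSS25} showed that the principal SUSY and non-SUSY affine $W$-algebras are isomorphic, and that $\SW_c(\s,e)$ is the Zhu algebra of the former. For every neat $e$ and every non-critical level, Linshaw, Song and Suh proved that the affine SUSY $W$-algebra is the tensor product of the affine $W$-algebra of $E$ with a free field algebra; see \cite[Theorem 3.2]{CKLSS}.

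These comparisons all assume that $e$ is neat and that the level is non-critical. Neatness is a real restriction \cite{ES22,ES26}. It rules out every nonzero $e$ with $[e,e]=0$. It also rules out a single Jordan block in $\gl(n|n)$, although the square of this element is principal. The purpose of this paper is to remove both assumptions.

\subsection{Description of results}
\subsubsection{}
Fix an even non-degenerate supersymmetric invariant form $(\cdot|\cdot)$ on $\s$. We write $\ov a=a\otimes\theta$, and $\s^x$ for the centralizer of $x$ in $\s$. An element $e\in\s_\ob$ is \emph{nilpotent} if $E=\frac12[e,e]$ is a nilpotent element of $[\s_\oa,\s_\oa]$. A grading $\s=\bigoplus_{j\in\Q}\s(j)$ of the Lie superalgebra $\s$ is \emph{good for $e$} if
\[
e\in\s(1),\qquad \s^e\subseteq\s(>-\tfrac12),\qquad (\s(i)|\s(j))=0\ \text{ for } i+j\neq0 .
\]
This is an odd version of the notion in \cite{EK05,Ho12}. Given a good grading, put
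\[
\n=\s(<-\tfrac12)\oplus\s(-\tfrac12)_\oa,\qquad \m=\n\oplus\ov\n .
\]
Define $\chi\in\g^*$ by $\chi(a)=0$ and $\chi(\ov a)=(e|a)$ for $a\in\s$, and $\chi(z)=c$. Let $U^c(\g)=U(\g)/(z-c)$ and $\m_\chi=\{y-\chi(y)\mid y\in\m\}$. We set
\[
\SW_c(\s,e):=\bigl(U^c(\g)/U^c(\g)\m_\chi\bigr)^{\ad\m}.
\]
For neat $e$ the grading given by $\mf{osp}(1|2)$ is good, and we recover the algebra of \cite{CCS}.

\begin{thm}\label{thm:1}
Let $e\in\s_\ob$ be nilpotent. If $\s=\mf{psl}(n|n)$, assume that $e$ is represented by a nilpotent matrix with a Jordan block of odd size. Then $e$ has a good grading. For $n\ge3$ the assumption in $\mf{psl}(n|n)$ is also necessary. Whenever a good grading exists, the superalgebra $\SW_c(\s,e)$ is independent of its choice, up to isomorphism, for every $c\in\C$.
\end{thm}

In the next two theorems $e$ is any odd nilpotent element having a good grading.

\subsubsection{}
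The operator $\ad e$ squares to zero on $\s^E$. Its homology is the Duflo--Serganova reduction
\[
\s_e:=\s^e/[e,\s^E].
\]
Let $(d_0|d_1)$ be the dimension of $\s_e$, and let $U(\s,E)$ be the finite $W$-superalgebra of $E$, normalized as in \eqref{eq:UE}. We write $\Cl_k$ for the Clifford superalgebra on $k$ generators and $\Weyl_k$ for the Weyl algebra on $2k$ generators.

\begin{thm}\label{thm:2}
For every $c\ne0$ there is an isomorphism of superalgebras
\[
\SW_c(\s,e)\cong U(\s,E)\otimes\Cl_{d_0}\otimes\Weyl_{d_1/2}.
\]
\end{thm}

Corollary \ref{cor:cat} translates this into an equivalence with Whittaker modules over $\s$, extending \cite[Theorem 2]{CCS}. For neat $e$, the space $\s_e$ is the centralizer of $\mf{osp}(1|2)$. In that case Theorem \ref{thm:2} is the finite counterpart of the theorem of Linshaw, Song and Suh, and we claim only the proof as new. For non-neat $e$ we know of no earlier result of this kind.

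\subsubsection{}
The description in Theorem \ref{thm:2} fails at $c=0$; see Subsection \ref{sec:excrit}. To state what replaces it, choose a graded complement $\mf u$ of $[e,\s]$ in $\s$, and put
\[
\mc S_e:=e+\mf u_\ob,\qquad R:=\bigl(S(\ov\s)/S(\ov\s)\ov\n_\chi\bigr)^{\ad\n}\subseteq\SW_0(\s,e).
\]
We shall see that $R$ is a polynomial superalgebra with an odd Poisson bracket $\langle\cdot,\cdot\rangle$, and that its characters are the points of $\mc S_e$. We regard it as the ring of functions on the odd Slodowy slice.

\begin{thm}\label{thm:3}
\begin{enumerate}
\item As a differential superalgebra, $\SW_0(\s,e)$ is generated by $R$ subject only to the relations $[Df,g]=\langle f,g\rangle$ for $f,g\in R$, where $D$ is the differential.
\item The simple $\SW_0(\s,e)$-modules containing an eigenvector of $R$ are in bijection with the pairs $(x,N)$, where $x\in\mc S_e$ and $N$ is a simple $\s^x$-module. The finite-dimensional simple modules correspond exactly to the pairs with $\dim\s^x=\dim\s^e$ and $\dim N<\infty$. Such a module has dimension $\dim N$.
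\item Suppose that $\dim\s^e$ equals the rank of $\s$. Then every simple module is finite-dimensional. Up to parity, the simple modules are in bijection with the pairs $(x,\lambda)$, where $x\in\mc S_e$ and $\lambda\in(\s^x_\oa)^*$. The corresponding module has dimension $2^{\lceil t/2\rceil}$, where $t$ is the rank of the form $\lambda([\cdot,\cdot])$ on $\s^x_\ob$.
\end{enumerate}
\end{thm}

The hypothesis of (3) holds for the principal neat elements \cite[Subsection 4.2]{CCS}, and for a single Jordan block in $\gl(n|n)$. For general $e$ we do not classify the simple modules on which $R$ has no eigenvector.

\subsubsection{}
Our main tool is the formal Darboux decomposition of Losev \cite{Los10}, whose super version is due to Shu and Xiao \cite{SX20}. It lets us compare a good grading for $e$ with the Dynkin grading of $E$. This is necessary because a good grading for $e$ is in general not good for $E$. We need the decomposition for non-reductive Lie superalgebras and rational gradings, so we include a proof. The splitting of $U^c(\g)$ for $c\neq0$ goes back to Kac and Todorov \cite{KT85}; see also \cite{AM00,CCS}. The presentation in Theorem \ref{thm:3}(1) is that of \v Severa's noncommutative differential forms \cite{Se02}, and the odd differential on the principal finite SUSY $W$-algebra was noted in \cite{SY25}. The proof of Theorem \ref{thm:3}(2) adapts Blattner's induction argument \cite{Bl69}.

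Section \ref{sec:pre} fixes notation, and good gradings are constructed in Section \ref{sec:good}. In Section \ref{sec:SW} we state the decomposition theorem together with a Skryabin type equivalence, complete the proof of Theorem \ref{thm:1}, and prove Theorem \ref{thm:2}. Section \ref{sec:crit} treats the critical level. The decomposition theorem is proved in Appendix \ref{sec:app}.

\section{Preliminary}\label{sec:pre}
We work over $\C$. Modules are $\Z_2$-graded, morphisms in module categories are even, and $p(\cdot)$ is the parity. Commutators, centralizers and tensor products are taken in the super sense. For a superspace $V$, we write $\dim V$ for its total dimension, and
\[
\Dim V=\dim V_\oa+\epsilon\dim V_\ob\in\Z[\epsilon]/(\epsilon^2-1).
\]

\subsection{Basic classical Lie superalgebras}
The Lie superalgebra $\s$ is one of $\gl(m|n)$, $\mf{sl}(m|n)$ with $m\neq n$, $\mf{psl}(n|n)$ with $n\ge2$, $\mf{osp}(m|2n)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$; see \cite{K77}. Its rank $\ell$ is the rank of $\s_\oa$. For $x\in\s_\ob$, the form
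\[
\omega_x(a,b):=(x|[a,b])=([x,a]|b)
\]
on $\s$ is odd and has radical $\s^x$. Moreover $[x,\s]$ is the orthogonal of $\s^x$ for $(\cdot|\cdot)$.

\subsection{Central extensions}
The Lie superalgebra $\g=\s\oplus\ov\s\oplus\C z$ contains $\s$ as a subalgebra and $z$ as an even central element. We have $p(\ov a)=p(a)+\ob$ and
\[
[a,\ov b]=\ov{[a,b]},\qquad[\ov a,\ov b]=(-1)^{p(b)}(a|b)z\qquad(a,b\in\s).
\]
The formulas $D\ov a=(-1)^{p(a)}a$ and $Da=Dz=0$ define an odd derivation of $\g$ with $D^2=0$.

\subsection{Finite $W$-superalgebras}
Let $E\in[\s_\oa,\s_\oa]$ be nilpotent, and complete it to an $\mf{sl}(2)$-triple $(E,h,F)$, with $h=F=0$ if $E=0$. Denote by $\s[i]$ the $i$-eigenspace of $\ad h$, and put $\psi=(E|\cdot)$. Following \cite{GG02}, we set
\begin{equation}\label{eq:UE}
U(\s,E):=\bigl(U(\s)/U(\s)\,\s[\le-2]_\psi\bigr)^{\ad\s[\le-1]},
\end{equation}
where, here and below, $\mf k_\psi=\{a-\psi(a)\mid a\in\mf k\}$. Rescaling the $\s[i]$ shows that $U(\s,E/c)\cong U(\s,E)$ for $c\ne0$.

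\section{Good gradings}\label{sec:good}
In this section $e\in\s_\ob$ is nilpotent. We prove the assertions of Theorem \ref{thm:1} on the existence of good gradings. The gradings we construct satisfy the stronger condition $\s^e\subseteq\s(\ge0)$.

\subsection{Classical types}\label{sec:classical}
Let $e$ be an odd nilpotent operator on a superspace $V$, and let $\sigma$ be the parity operator. Write $[\cdot,\cdot]_0$ for the ordinary commutator on $\End V$. Consider the affine space
\[
\mc H_e=\{H\in(\End V)_\oa\mid [H,e]_0=e,\ H\in[e,\End V]_0\}.
\]
It is nonempty. Indeed, $V$ has a basis of Jordan chains made of even and odd vectors, and we may let $H$ act on a chain of length $k$ with eigenvalues $-\frac{k-1}2,\dots,\frac{k-1}2$.

Let $H\in\mc H_e$. By Morozov's lemma, $e$ and $2H$ belong to an ordinary $\mf{sl}(2)$-triple. Hence $H$ is semisimple with rational eigenvalues, and the ordinary centralizer of $e$ lies in non-negative degrees for $\ad H$. If $a$ supercommutes with $e$, then $a\sigma^{p(a)}$ commutes with $e$ and has the same degree as $a$. Thus $\ad H$ defines a good grading of $\gl(V)$, and of $\mf{sl}(V)$ when $\dim V_\oa\ne\dim V_\ob$.

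Suppose $e\in\mf{osp}(V)$, and let $*$ be the ordinary adjoint with respect to the form on $V$. Then $e^*=\pm e\sigma$. Conjugation by the operator equal to $1$ on $V_\oa$ and to $\sqrt{-1}$ on $V_\ob$ fixes all even operators and sends $e$ to a nonzero multiple of $e\sigma$. So $\mc H_{e^*}=\mc H_e$. Applying $*$ to the defining conditions shows that $-H^*\in\mc H_{e^*}$ for $H\in\mc H_e$. Therefore $\frac12(H-H^*)\in\mc H_e\cap\mf{osp}(V)$, and this element defines a good grading of $\mf{osp}(V)$.

Now let $\s=\mf{psl}(n|n)$. Suppose the matrix $e$ is nilpotent and has a block of odd size. The projector $\pi$ onto this block commutes with $e$ and has supertrace $\pm1$, whereas $[e,y]\pi$ has supertrace zero for all $y$. So the identity matrix $I$ does not lie in $[e,\gl(n|n)]$. It follows that $\s^e$ is the image of $\mf{sl}(n|n)^e$, and the grading by $H\in\mc H_e$ is good.

Conversely, let $n\geq3$ and suppose $e$ has a good grading. Every even derivation of $\s$ is induced by an element of $\gl(n|n)$ \cite[Proposition 5.1.2]{K77}. So the grading lifts to $\gl(n|n)$, with $I$ in degree $0$ and $e$ in degree $1$. In particular the matrix $e$ is nilpotent. Assume all its Jordan chains $v_0,v_1=ev_0,\dots$ have even length. Then $yv_{2i}=0$ and $yv_{2i+1}=v_{2i}$ define an odd operator with $[e,y]=I$. The component of $y$ of degree $-1$ is a nonzero element of $\s^e$, a contradiction.

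\subsection{Exceptional types}
Let $\s$ be $D(2,1;\alpha)$, $G(3)$ or $F(4)$. We use two known facts.
\begin{itemize}
\item[(a)] If $\beta$ and $\gamma$ are roots and $\beta+\gamma$ is a root or zero, then the bracket of the corresponding root vectors is nonzero \cite[Proposition 2.5.5]{K77}.
\item[(b)] Every nonzero $y\in\s_\ob$ with $[y,y]=0$ is conjugate to an isotropic root vector, and $\s^y/[y,\s]$ is purely even. It is $\C$, $\mf{sl}(2)$ and $\mf{sl}(3)$ in the three cases \cite{DS05,GHSS22}.
\end{itemize}
The isotropic roots form one orbit of the Weyl group. In the standard coordinates we choose an isotropic root $\beta$ and a grading as follows.

For $D(2,1;\alpha)$, let $\beta=\varepsilon_1+\varepsilon_2+\varepsilon_3$ and $\deg\varepsilon_i=\frac13$. The roots of negative degree are $-2\varepsilon_i$, $2\varepsilon_i-\beta$ and $-\beta$.

For $G(3)$, where $\varepsilon_1+\varepsilon_2+\varepsilon_3=0$, let $\beta=\delta+\varepsilon_1$, $\deg\delta=\deg\varepsilon_1=\frac12$ and $\deg\varepsilon_j=-\frac14$ for $j=2,3$. The roots of negative degree are $-2\delta$, $-\varepsilon_1$, $\varepsilon_j$, $\varepsilon_j-\varepsilon_1$, $-\delta$, $-\delta\pm\varepsilon_j$ and $-\beta$.

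For $F(4)$, let $\beta=\frac12(\delta+\varepsilon_1+\varepsilon_2+\varepsilon_3)$ and $\deg\delta=\deg\varepsilon_i=\frac12$. The roots of negative degree are $-\delta$, $-\varepsilon_i$, $-\varepsilon_i-\varepsilon_j$ $(i\ne j)$, $\delta-\beta$, $\varepsilon_i-\beta$ and $-\beta$.

In each case $\deg\beta=1$, and $\beta+\gamma$ is a root or zero for every listed $\gamma$. By (a), the grading is good for a root vector $y$ of weight $\beta$. Also, $-\beta$ is the only odd root of degree at most $-1$. So $[y,\s_\ob]$ lies in the sum of the Cartan subalgebra and $\s(>0)$. By (b) we conclude:
\begin{equation}\label{eq:solv}
\text{if $y\in\s_\ob$ and $[y,y]=0$, then $[y,\s_\ob]$ contains no copy of $\mf{sl}(2)$.}
\end{equation}
We have also settled the case $E=0$, since the trivial grading is good for $e=0$.

The remaining elements are covered by the next lemma. Compare the decomposition of odd elements in \cite{ES26}.

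\begin{lem}
If $\s$ is exceptional and $E\neq0$, then $e$ is conjugate to an element for which the grading $\s=\bigoplus_i\s[i]$ is good.
\end{lem}
\begin{proof}
Since $e\in\s^E$, we can write $e=e_0+e_1+\cdots$ with $e_i\in\s^E\cap\s[i]$. Comparing degrees in $[e,e]=2E$ gives
\[
[e_0,e_0]=0,\qquad[e_0,e_1]=0,\qquad[e_1,e_1]+2[e_0,e_2]=2E .
\]
The element $e_0$ is a highest weight vector of weight zero, so it commutes with $E,h,F$. Suppose $e_0\ne0$. By (b), $e_1$ lies in the ideal $[e_0,\s]$ of $\s^{e_0}$. Then so does $E$, and hence so do $h$ and $F$. This contradicts \eqref{eq:solv}.

Thus $e_0=0$ and $(\ad e_1)^2=\ad E$. Consequently $\ad e_1$ is injective on $\s[\le-1]$, so the grading is good for $e_1$. Also, $\ad e_1$ maps $\s[k-1]$ onto $\s[k]$ for $k\ge1$. If $e=e_1+e_k+\cdots$ with $k\ge2$, choose $a\in\s[k-1]_\oa$ with $[a,e_1]=-e_k$. Then $\exp(\ad a)e\in e_1+\s[>k]$. After finitely many steps we reach $e_1$.
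\end{proof}

\subsection{The subalgebra $\n$}
Fix any good grading for $e$. The form $\omega_e$ pairs $\s(j)$ with $\s(-1-j)$, and its radical does not meet $\s(\le-\frac12)$. In particular it is an odd non-degenerate form on $\s(-\frac12)$, so $\s(-\frac12)_\oa$ is Lagrangian there. Therefore $\n$ is a subalgebra satisfying
\begin{equation}\label{eq:n}
\omega_e(\n,\n)=0,\qquad\n\cap\s^e=0,\qquad\dim\s-2\dim\n=\dim\s^e .
\end{equation}
Since $\ad E=(\ad e)^2$, we also have
\begin{equation}\label{eq:sE}
\s^E\subseteq\s(>-\tfrac32).
\end{equation}

\section{Finite SUSY $W$-algebras}\label{sec:SW}

\subsection{A decomposition theorem and a Skryabin type equivalence}
\subsubsection{Formal algebras}
We consider superspaces graded by \emph{weights} in $\Q$ or $\Q^2$. A weight is \emph{positive} if its first coordinate is. The word \emph{homogeneous} refers to both weight and parity. Let $\hbar$ be an even central variable of weight $\eta$, where the first coordinate of $\eta$ is $2$.

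Let $T$ be a finite-dimensional graded superspace with an even super skew-symmetric form $\omega$ that pairs only weights of sum $\eta$. Let $\A(T)$ be the $\C[\hbar]$-superalgebra generated by $T$ with the relations $[u,v]=\omega(u,v)\hbar$. It has a further grading by \emph{order}, with $T$ in order $1$ and $\hbar$ in order $2$. Put $\mf{WC}(T)=\A(T)/(\hbar-1)$. If $\omega$ is non-degenerate and $\Dim T=2k+\epsilon k'$, then $\mf{WC}(T)\cong\Weyl_k\otimes\Cl_{k'}$.

A \emph{formal algebra with cotangent space $T$} is a $\C[\hbar]$-superalgebra $A$ with a complete separated multiplicative filtration $A=A^0\supset A^1\supset\cdots$ and compatible weight gradings on the algebras $A/A^n$, such that
\[
\hbar\in A^2,\qquad\gr A=\A(T),\qquad[A,A]\subseteq\hbar A .
\]
The bracket $\{a,b\}=\hbar^{-1}[a,b]$ is then defined, and $\{A^m,A^n\}\subseteq A^{m+n-2}$. The image in $T$ of an element of $A^1$ is its \emph{linear term}. Homogeneous elements of $A^1$ whose linear terms form a basis of $T$ are called \emph{coordinates}. Every element of $A$ is uniquely a series in $\hbar$ and ordered monomials in given coordinates, odd coordinates occurring at most once.

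Let $A_\pol$ be the span of the homogeneous elements. If $T$ has positive weights, then $A_\pol$ consists of the finite series, and we put
\[
\underline A:=A_\pol/(\hbar-1).
\]

Let $V\subseteq T$ be a graded subspace on which $\omega$ is non-degenerate. A \emph{Darboux lift} of $V$ is a linear map $\iota:V\to A^1$, preserving weight and parity, such that $\iota v$ has linear term $v$ and $\{\iota u,\iota v\}=\omega(u,v)$. Denote by $A_\iota$ the centralizer of $\iota(V)$ in $A$.

\begin{prop}\label{prop:darboux}
\begin{enumerate}
\item Darboux lifts exist. For each of them, $A_\iota$ is a formal algebra with cotangent space $V^\perp$, and $A=\A(V)\,\widehat\otimes_{\C[\hbar]}\,A_\iota$.
\item If $V$ is a complement of $\rad T$, then the formal algebra $A_\iota$ does not depend on $V$ and $\iota$, up to isomorphism.
\end{enumerate}
\end{prop}

We denote the algebra in (2) by $A^\circ$. Its cotangent space is $\rad T$. A Darboux lift $\iota$ of an arbitrary $V$ can be enlarged by a Darboux lift in $A_\iota$. Hence
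\begin{equation}\label{eq:stages}
(A_\iota)^\circ\cong A^\circ .
\end{equation}

\subsubsection{Reductions}
Let $\mf a$ be a finite-dimensional Lie superalgebra with a weight grading such that the bracket lowers weights by $\eta$. Let $\mf z$ be an even central subspace of weight zero. Let $\varphi\in\mf a^*$ be even and vanish on all components of nonzero weight. Put $y_\varphi=y-\varphi(y)$ and $U=U(\mf a)/(\mf z_\varphi)$. Define $U_\hbar$ in the same way over $\C[\hbar]$, with the commutator of $y,y'\in\mf a$ equal to $\hbar[y,y']$.

Filter $U_\hbar$ by giving the $y_\varphi$ order $1$ and $\hbar$ order $2$. By the PBW theorem, the completion $A=A(\mf a,\varphi)$ is a formal algebra with
\[
T=\mf a/\mf z,\qquad\omega(y,y')=\varphi([y,y']).
\]

\begin{lem}\label{lem:regrade}
Suppose that $(\mf a,\mf z,\varphi)$ has two commuting gradings by $\Q$ as above, and that $\rad T$ has positive weights for both. Then they give isomorphic superalgebras $\underline{A^\circ}$.
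\end{lem}
\begin{proof}
Apply Proposition \ref{prop:darboux} to the combined grading by $\Q^2$, and choose coordinates of $A^\circ$ homogeneous for it. For either of the two gradings, $(A^\circ)_\pol$ consists of the finite series in these coordinates.
\end{proof}

A graded subalgebra $\m\subseteq\mf a$ is \emph{admissible} if $\varphi([\m,\m])=0$, the map $\m\to T/\rad T$ is injective, and $T/\m$ has positive weights. In this case put
\[
Q=U/U\m_\varphi,\qquad\mc W=Q^{\ad\m}=\{q\in Q\mid\m_\varphi q=0\},\qquad K=\m^\perp/(\m+\rad T).
\]
Define $Q_\hbar$ and $\mc W_\hbar$ from $U_\hbar$ in the same way. Elements of $Q_\hbar$ of order at least one have linear terms in $T/\m$. For a $U$-module $M$, let $\Wh(M)=\{v\in M\mid\m_\varphi v=0\}$.

\begin{thm}\label{thm:red}
Let $\m$ be admissible.
\begin{enumerate}
\item There is a Darboux lift $\iota$ such that $A_\iota$ has cotangent space isomorphic to $\m^\perp/\m$, and the projection modulo $A\m_\varphi$ identifies $(A_\iota)_\pol$ with $\mc W_\hbar$, preserving linear terms. Moreover $\mc W=\mc W_\hbar/(\hbar-1)$.
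\item We have $\mc W\cong\underline{A^\circ}\otimes\mf{WC}(K)$.
\item The functor $\Wh$ is an equivalence from the category of $U$-modules on which $\m_\varphi$ acts locally nilpotently to the category of $\mc W$-modules. Its quasi-inverse is $Q\otimes_{\mc W}(\cdot)$.
\end{enumerate}
\end{thm}

Proposition \ref{prop:darboux} and Theorem \ref{thm:red} are proved in Appendix \ref{sec:app}. As a first application we recover $U(\s,E)$.

\begin{lem}\label{lem:UE}
Give $\s[i]$ the weight $i+2$. Then $\underline{A(\s,\psi)^\circ}\cong U(\s,E)$.
\end{lem}
\begin{proof}
Here $\mf z=0$ and $\rad T=\s^E$. The subalgebra $\s[\le-2]$ is admissible, with orthogonal $\s[\le-1]+\s^E$. So $K=\s[-1]$. The images of $u,v\in\s[-1]$ in $Q_\hbar$ lie in $\mc W_\hbar$ and satisfy $\{u,v\}=\psi([u,v])$. They therefore form a Darboux lift of $K$ in the formal algebra of Theorem \ref{thm:red}(1). By Proposition \ref{prop:darboux} and \eqref{eq:stages}, the centralizer of $\s[-1]$ in $\mc W$ is $\underline{A^\circ}$. By \eqref{eq:UE} this centralizer is $U(\s,E)$.
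\end{proof}

\subsection{Finite SUSY $W$-algebras $\SW_c(\s,e)$}
Fix a good grading for $e$. We take $\mf a=\g$, $\mf z=\C z$ and $\varphi=\chi$, with
\[
\wt a=j+2,\qquad\wt\ov a=j+1\quad(a\in\s(j)),\qquad\wt z=0 .
\]
Then $U=U^c(\g)$ and $T=\s\oplus\ov\s$. The form is
\[
\omega(a,b)=0,\qquad\omega(a,\ov b)=\omega_e(a,b),\qquad\omega(\ov a,\ov b)=(-1)^{p(b)}c\,(a|b).
\]
An element $a+\ov b$ of a given parity lies in $\rad T$ if and only if
\begin{equation}\label{eq:rad}
[e,b]=0\quad\text{and}\quad[e,a]=-(-1)^{p(b)}c\,b .
\end{equation}
Thus $\rad T=\s^e\oplus\ov{\s^e}$ for $c=0$, and $\rad T\cong\s^E$ for $c\neq0$.

By \eqref{eq:n} and \eqref{eq:rad}, the subalgebra $\m=\n\oplus\ov\n$ is isotropic and meets $\rad T$ trivially. The weights of $T/\m$ are at least $\frac12$. So $\m$ is admissible, and $\mc W=\SW_c(\s,e)$. In particular, Theorem \ref{thm:red}(3) gives a Skryabin equivalence for $\SW_c(\s,e)$ at every level. For neat $e$ this equivalence was obtained in \cite{CCS}.

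\begin{lem}\label{lem:K}
If $c=0$, then $K=0$. If $c\ne0$, then $\Dim K=\epsilon\Dim\s_e$.
\end{lem}
\begin{proof}
By \eqref{eq:n},
\[
\Dim K=\Dim T-2\Dim\m-\Dim\rad T=(1+\epsilon)\Dim\s^e-\Dim\rad T .
\]
This vanishes for $c=0$. Put $B=[e,\s^E]$. Then
\begin{equation}\label{eq:B}
\Dim\s^E=\Dim\s^e+\epsilon\Dim B,\qquad\Dim\s_e=\Dim\s^e-\Dim B,
\end{equation}
which gives the formula for $c\ne0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:1}]
Consider two good gradings for $e$. After clearing denominators, they are cocharacters of the algebraic group of automorphisms of $\s$ preserving the form and the subspace $\C e$. Some element of this group conjugates the second cocharacter into a maximal torus containing the first. Multiplying this element by a value of the first cocharacter, we may assume that it fixes $e$. It then extends to an automorphism of $\g$ fixing $z$ and $\chi$.

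So we may assume that the two gradings commute. By Lemmas \ref{lem:regrade} and \ref{lem:K}, they give the same two factors in Theorem \ref{thm:red}(2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
Let $c\neq0$ and $A=A(\g,\chi)$. By Theorem \ref{thm:red}(2) and Lemma \ref{lem:K}, it suffices to prove that $\underline{A^\circ}\cong U(\s,E)$.

The form $\omega$ is non-degenerate on $\ov\s$, and $\iota(\ov b)=\ov b-(e|b)$ is a Darboux lift. The elements $\ov b$ generate a copy of $\A(\ov\s)$ in $U_\hbar$. Under $\{\cdot,\cdot\}$, its symmetrized quadratic elements form the Lie superalgebra of linear maps of $\ov\s$ preserving $\omega$. Hence for $a\in\s$ there is a unique such element $q(a)$ with
\[
\{q(a),\ov b\}=\ov{[a,b]}\qquad(b\in\s).
\]
The map $q$ preserves brackets and weights. The elements $a^\circ=a-q(a)$ commute with $\ov\s$, so they lie in $A_\iota$. Moreover
\[
\{a^\circ,b^\circ\}=\{a^\circ,b\}=[a,b]-\{q(a),q(b)\}=[a,b]^\circ .
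\]

We compute the image of $a^\circ$ in $A/A^1=\C$. It is zero for odd $a$, so let $a$ be even. The even derivation $\partial=\{\ov e,\cdot\}$ satisfies $\partial\ov b=-c\chi(\ov b)$. So $\partial^2q(a)$ is $2c^2$ times the image of $q(a)$ in $A/A^1$. On the other hand,
\[
\partial q(a)=\ov{[e,a]},\qquad\partial^2q(a)=-c\,(e|[e,a])=-2c\,(E|a).
\]
Hence the image of $a^\circ$ is $\psi(a)/c$.

The linear term of $a^\circ-\psi(a)/c$ lies in $\ov\s^{\,\perp}$ and is congruent to $a$ modulo $\ov\s$. As $a$ runs over a homogeneous basis of $\s$, these elements are therefore coordinates of $A_\iota$. Thus $a\mapsto a^\circ$ extends to an isomorphism $A(\s,\psi/c)\cong A_\iota$, where $\s(j)$ has weight $j+2$. By \eqref{eq:stages},
\[
A^\circ\cong A(\s,\psi/c)^\circ .
\]

It remains to change the grading. Since $E\in\s(2)$, the graded Jacobson--Morozov theorem \cite[Lemma 1.1]{EK05} lets us choose $h\in\s(0)$. The gradings $\s(j)$ and $\s[i]$ then commute. The radical $\s^E$ has positive weights for both, by \eqref{eq:sE} and $\mf{sl}(2)$-theory. Lemmas \ref{lem:regrade} and \ref{lem:UE} now give
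\[
\underline{A^\circ}\cong U(\s,E/c)\cong U(\s,E).
\]
This proves Theorem \ref{thm:2}.\qed

Let $\m_E$ be the sum of $\s[\le-2]$ and a Lagrangian subspace of $\s[-1]_\oa$. Call an $\s$-module \emph{$E$-Whittaker} if $(\m_E)_\psi$ acts on it locally nilpotently.

\begin{cor}\label{cor:cat}
For $c\ne0$, the category of $\SW_c(\s,e)$-modules is equivalent to the category of modules over $U(\s)\otimes\Weyl_{d_1/2}\otimes\Cl_\ell$ that are $E$-Whittaker over $\s$. If $d_1=0$ and $\ell$ is even, it is equivalent to the category of $E$-Whittaker $\s$-modules. If $d_1>0$, then $\SW_c(\s,e)$ has no nonzero finite-dimensional module.
\end{cor}
\begin{proof}
Put $\nu=\dim\s[-1]_\ob$. The subalgebra $\m_E$ is admissible, with $K=\s[-1]_\ob$. So $\Wh$ identifies $E$-Whittaker modules with modules over $U(\s,E)\otimes\Cl_\nu$. This equivalence is compatible with the action of any supercommuting algebra.

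By \eqref{eq:B} and \eqref{eq:n}, we have $d_0+\dim\s^E_\ob=\dim\s^e\equiv\dim\s\equiv\ell\pmod 2$. Also $\dim\s^E_\ob=\dim\s[0]_\ob+\nu\equiv\nu\pmod2$, since $\s[0]_\ob$ is symplectic. Thus $d_0\equiv\nu+\ell\pmod2$. As $\Cl_2\cong\End\C^{1|1}$, the first two assertions follow from Theorem \ref{thm:2}. The last one holds because a Weyl algebra has no nonzero finite-dimensional module.
\end{proof}

For principal neat $e$ we have $d_1=0$, and we obtain the equivalence of \cite[Theorem 2]{CCS}. For odd $\ell$ our formulation retains a factor $\Cl_1$. This is because our morphisms are even, while the Fock space used there has an odd automorphism.

\subsection{Example: $\s=\gl(m|n)$}
Suppose that $e$ has $a_k$ Jordan chains of length $k$ with an even generator, and $b_k$ with an odd generator. The space $[e,\s^E]=\s^e\cap[e,\s]$ is the radical of the supertrace form on $\s^e$. In the grading of Subsection \ref{sec:classical} it contains the positive part of $\s^e$. The degree zero part is $\bigoplus_k\gl(a_k|b_k)$, and the form on the $k$-th summand is non-degenerate for odd $k$ and zero for even $k$. Hence
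\[
d_0=\sum_{k\text{ odd}}(a_k^2+b_k^2),\qquad d_1=2\sum_{k\text{ odd}}a_kb_k .
\]
If all blocks have even size, then $\SW_c(\s,e)\cong U(\s,E)$ for $c\ne0$. In particular, the principal finite $W$-superalgebra of $\gl(n|n)$ is a finite SUSY $W$-algebra, although no neat element has a principal square in $\gl(n|n)$.

\section{The critical level}\label{sec:crit}
In this section $c=0$, $\mc W=\SW_0(\s,e)$ and $r=\dim\s^e$.

\subsection{Generators and relations}
We apply Theorem \ref{thm:red} to $\mf a=\g/\C z$ with the refined weights
\[
\wt a=(j+2,1),\qquad\wt\ov a=(j+1,0)\quad(a\in\s(j)),\qquad\eta=(2,1).
\]
The part of $Q_\hbar$ of second weight zero is $\mc O=S(\ov\s)/S(\ov\s)\ov\n_\chi$. The corresponding part of $\mc W_\hbar$ is $R$. By Lemma \ref{lem:K} we have $\m^\perp/\m\cong\s^e\oplus\ov{\s^e}$. So there are homogeneous $f_1,\dots,f_r\in R$ whose linear terms form a basis of $\ov{\s^e}$.

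The derivation $D$ preserves $\m_\chi$ and the order filtration. It therefore acts on $\mc W_\hbar$ and $\mc W$, and the linear terms of $Df_1,\dots,Df_r$ form a basis of $\s^e$. Theorem \ref{thm:red}(1) gives the following.

\begin{lem}\label{lem:PBW}
The superalgebra $R$ is the polynomial superalgebra on $f_1,\dots,f_r$. The ordered monomials in $Df_1,\dots,Df_r$ form a basis of $\mc W$ as a right $R$-module.
\end{lem}

Let $\mc F_n\subseteq\mc W$ be the image of the part of $\mc W_\hbar$ of second weight $n$. It is the $R$-span of the monomials of length at most $n$. This filtration is multiplicative, and $[\mc F_m,\mc F_n]\subseteq\mc F_{m+n-1}$.

For $f,g\in S(\ov\s)\subseteq U^0(\g)$ put $\langle f,g\rangle=[Df,g]$. Applying $D$ to $[f,g]=0$ gives $\langle f,g\rangle=(-1)^{p(f)p(g)}\langle g,f\rangle$. So this bracket is a derivation in each argument. It is the linear odd Poisson bracket determined by
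\[
\langle\ov a,\ov b\rangle=(-1)^{p(a)}\ov{[a,b]}.
\]
The same formula in $\mc W$ defines a bracket on $R$, which can be computed on representatives in $S(\ov\s)$. For $f,g\in R$ we have
\begin{equation}\label{eq:rel}
\begin{gathered}
D(fg)=(Df)g+(-1)^{p(f)}f\,Dg,\qquad[Df,g]=\langle f,g\rangle,\\
[Df,Dg]=(-1)^{p(f)+1}D\langle f,g\rangle ,
\end{gathered}
\end{equation}
where the third relation is obtained by applying $D$ to the second.

\begin{proof}[Proof of Theorem \ref{thm:3}(1)]
The relations \eqref{eq:rel} also hold in the differential superalgebra defined by the stated presentation. By induction on the number of letters $Df$, they show that this algebra is spanned as a right $R$-module by the ordered monomials in the $Df_i$. Its natural map to $\mc W$ is therefore bijective by Lemma \ref{lem:PBW}.
\end{proof}

\subsection{Points of the slice and their centralizers}
For $x\in\s_\ob$, let $f\mapsto f(x)$ be the character of $S(\ov\s)$ sending $\ov a$ to $(x|a)$. The form $(\cdot|\cdot)$ pairs $\mf u$ non-degenerately with $\s^e$. Hence $\mf u\subseteq\s(<\frac12)$, and its orthogonal $\mf u^\perp$ is a complement of $\s^e$ containing $\n$. In particular, evaluation at any $x\in\mc S_e$ is defined on $\mc O$.

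Let $\res:\mc O\to S(\ov{\s^e})$ be the homomorphism that is the identity on $\ov{\s^e}$ and sends $\ov a$ to $(e|a)$ for $a\in\mf u^\perp$. It preserves weights, and the linear terms of the $\res f_i$ form a basis of $\ov{\s^e}$. Since the weights are positive, $\res$ restricts to an isomorphism $R\cong S(\ov{\s^e})$. Consequently \emph{every character of $R$ is evaluation at a unique point of $\mc S_e$}.

Fix $x\in\mc S_e$, and let $\M\subset R$ and $\widetilde\M\subset S(\ov\s)$ be the kernels of evaluation at $x$. Put
\[
\mf K=\{f\in\M\mid\langle f,R\rangle\subseteq\M\}.
\]
Then $\mf K/\M^2$ is the radical of the odd form $\langle f,g\rangle(x)$ on $\M/\M^2$.

\begin{lem}\label{lem:stab}
The space $\mf K$ is closed under the bracket, and there is an odd linear isomorphism $d:\mf K/\M^2\to\s^x$ such that
\[
d\langle f,g\rangle=(-1)^{p(f)+1}[df,dg].
\]
The space $\M/\mf K$ has dimension $(k|k)$, where $2k=\dim\s^e-\dim\s^x$.
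\end{lem}
\begin{proof}
For $f\in\widetilde\M$, define $df\in\s$ by $f\equiv\ov{df}-(x|df)\pmod{\widetilde\M^2}$. Then
\[
\langle f,g\rangle(x)=(-1)^{p(f)+1}\omega_x(df,dg).
\]
Taking representatives gives a map $d:\M/\M^2\to\s/\n$. Its composite with $\s/\n\to\s/\mf u^\perp$ is bijective, because $\res$ is an isomorphism on $R$. So $d$ is injective. Since elements of $R$ are $\n$-invariant, the image of $d$ lies in $\n'/\n$, where $\n'$ is the orthogonal of $\n$ for $\omega_x$.

The element $x-e$ has degree less than $1$, and $\ad e$ is injective on $\n$. Comparing components of top degree gives $\n\cap\s^x=0$. Also $\omega_x(\n,\n)=\omega_e(\n,\n)=0$. By \eqref{eq:n}, $\dim\n'/\n=r$. Hence $d$ is an isomorphism onto $\n'/\n$. The radical of $\omega_x$ on $\n'$ is $\n\oplus\s^x$, so $d$ identifies $\mf K/\M^2$ with $\s^x$. The quotient $\M/\mf K$ carries an odd non-degenerate form, which gives its dimension.

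Let $f,g\in\mf K$. Adding elements of $\ov\n_\chi$, choose representatives with $df=a\in\s^x$ and $dg=b\in\s^x$. Then $\langle\ov a,S(\ov\s)\rangle\subseteq\widetilde\M$, so $\langle\ov a,\widetilde\M^2\rangle\subseteq\widetilde\M^2$. The same holds for $b$. As $\langle\widetilde\M^2,\widetilde\M^2\rangle\subseteq\widetilde\M^2$, we obtain
\[
\langle f,g\rangle\equiv(-1)^{p(a)}\ov{[a,b]}\pmod{\widetilde\M^2}.
\]
Since $[a,b]\in\s^x$ and $(x|[a,b])=0$, this proves the remaining assertions.
\end{proof}

Let $P=\mc W/\mc W\M$, and let $\mc E=\{w\in\mc W\mid\M w\subseteq\mc W\M\}/\mc W\M$. The algebra $\mc E$ acts on $P$ from the right. For any $\mc W$-module $M$, it acts on $M^\M=\{v\in M\mid\M v=0\}$ from the left. For $f\in\mf K$, the derivation $\langle f,\cdot\rangle$ acts on $\M/\M^2$. Let $\tau(f)$ be its supertrace there, and put
\[
\rho(f)=Df+\tfrac12\tau(f).
\]

\begin{lem}
The rule $df\mapsto\rho(f)$ defines a homomorphism $U(\s^x)\to\mc E$.
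\end{lem}
\begin{proof}
Since $[\rho(f),\M]\subseteq\M$, the element $\rho(f)$ has a class in $\mc E$. By \eqref{eq:rel}, the operator $\langle\langle f,g\rangle,\cdot\rangle$ is, up to sign, the supercommutator of $\langle f,\cdot\rangle$ and $\langle g,\cdot\rangle$. So $\tau(\langle f,g\rangle)=0$ for $f,g\in\mf K$, and
\[
[\rho(f),\rho(g)]=(-1)^{p(f)+1}\rho(\langle f,g\rangle).
\]
By Lemma \ref{lem:stab}, it remains to show that $\rho(fg)\in\mc W\M$ for $f,g\in\M$.

From \eqref{eq:rel} we get $D(fg)\equiv-\langle f,g\rangle(x)\pmod{\mc W\M}$. If $fg$ is even, this scalar and $\tau(fg)$ both vanish. Otherwise we may take $f$ even and $g$ odd. For $u\in\M$ we then have
\[
\langle fg,u\rangle\equiv(-1)^{p(u)}\langle f,u\rangle(x)\,g+\langle g,u\rangle(x)\,f\pmod{\M^2}.
\]
Each of the two summands has supertrace $\langle f,g\rangle(x)$. Thus $\tau(fg)=2\langle f,g\rangle(x)$, as required.
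\end{proof}

\subsection{Proof of Theorem \ref{thm:3}(2) and (3)}
Choose a basis $g_1,\dots,g_r$ of the span of the $f_i-f_i(x)$, consisting of even and odd elements, such that $g_{2k+1},\dots,g_r\in\mf K$. Put $\xi_i=Dg_i$ for $i\le2k$. By Lemma \ref{lem:PBW}, the ordered monomials in $\xi_1,\dots,\xi_{2k},\rho(g_{2k+1}),\dots,\rho(g_r)$ form a basis of $P$. So $P$ is a free right $U(\s^x)$-module on the ordered monomials in the $\xi_i$.

For an $\s^x$-module $N$, set
\[
L(x,N)=P\otimes_{U(\s^x)}N,
\]
filtered by the subspaces $\mc F_n(1\otimes N)$. The associated graded space is $S(\xi_1,\dots,\xi_{2k})\otimes N$, with $k$ even and $k$ odd variables. By \eqref{eq:rel}, each $g\in\M$ lowers the filtration by one. On the associated graded space it induces the derivation $\xi_i\mapsto\pm\langle g_i,g\rangle(x)$. The form on $\M/\mf K$ is non-degenerate, so all partial derivatives occur in this way. Therefore $\M$ acts locally nilpotently on $L(x,N)$, and
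\[
L(x,N)^\M=1\otimes N .
\]
In particular every nonzero submodule meets $1\otimes N$. It follows that $L(x,N)$ is simple if and only if $N$ is simple, and that a simple $L(x,N)$ determines $x$ and $N$.

Conversely, let $M$ be simple with $N=M^\M\neq0$. The natural map $L(x,N)\to M$ is surjective. Its kernel does not meet $1\otimes N$, so it is an isomorphism. This proves the bijection in (2). A nonzero finite-dimensional module always contains an eigenvector of the supercommutative algebra $R$. Moreover, for $N\neq0$, the module $L(x,N)$ is finite-dimensional exactly when $k=0$ and $\dim N<\infty$. This proves (2).

For (3), assume $r=\ell$, and let $x\in\mc S_e$. Let $\mf k$ be the centralizer of $[x,x]$ in $\s_\oa$. The operator $\ad x$ maps $\mf k$ into $\s^x_\ob$, with kernel $\s^x_\oa$. Together with Lemma \ref{lem:stab}, this gives
\[
\ell\le\dim\mf k\le\dim\s^x\le r=\ell .
\]
Hence $k=0$ and $\s^x_\ob=[x,\mf k]$. Moreover $[x,x]$ is regular in $\s_\oa$, so $\mf k$ is abelian. It follows that $\s^x_\oa$ is central in $\s^x$. By Dixmier's version of Schur's lemma, it acts on a simple $\s^x$-module through some $\lambda\in(\s^x_\oa)^*$. The corresponding quotient of $U(\s^x)$ is the Clifford superalgebra of the form $\lambda([\cdot,\cdot])$ on $\s^x_\ob$. Up to parity it has exactly one simple module, of dimension $2^{\lceil t/2\rceil}$.

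It remains to show that $R$ has an eigenvector in every simple $\mc W$-module $M$. Since $k=0$ at every point of $\mc S_e$, the space $\langle R,R\rangle$ lies in the intersection $\mf N$ of the kernels of all characters of $R$. This ideal is generated by the odd $f_i$, so it is nilpotent. It is stable under all the $[Df,\cdot]$. Hence $\mc W\mf N=\mf N\mc W$ is a nilpotent ideal of $\mc W$, and it annihilates $M$. Then $R$ acts on $M$ by even $\mc W$-endomorphisms, and these are scalars by Dixmier's lemma.\qed

By Theorem \ref{thm:red}(3), part (3) also classifies the simple modules over the Takiff superalgebra $\s\otimes\Lambda(\theta)$ on which $\m_\chi$ acts locally nilpotently, when $\dim\s^e=\ell$. They are the modules $Q\otimes_{\mc W}L(x,N)$.

\subsection{Examples}\label{sec:excrit}
Let $\s=\mf{osp}(1|2)$ and $e\ne0$. Then $\s^e=\C E$, so $R=\Lambda(f)$ for an odd element $f$. Supersymmetry of the bracket forces $\langle f,f\rangle=0$. Thus
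\[
\SW_0(\s,e)=\Lambda(f)\otimes\C[Df].
\]
For $c\ne0$ we have $\SW_c(\s,e)\cong U(\s,E)$, which is the free algebra on one odd generator; see \cite{Gen24}. The first algebra has infinite global dimension and the second has global dimension one. So their module categories are not equivalent.

Let $\s=\gl(1|1)$ and $e=E_{12}$, which is not neat. For $c\ne0$, Theorem \ref{thm:2} gives $\SW_c(\s,e)\cong U(\gl(1|1))$. At the critical level, $\mc S_e$ consists of the elements $x=E_{12}+sE_{21}$ with $s\in\C$. The centralizer $\s^x$ is spanned by $I$ and $E_{12}-sE_{21}$, and the square of the latter matrix is $-sI$. So, up to parity, the simple modules are indexed by $(s,\lambda)\in\C^2$. They have dimension $2$ if $s\lambda\neq0$, and dimension $1$ otherwise.

\appendix
\section{Proofs of Proposition \ref{prop:darboux} and Theorem \ref{thm:red}}\label{sec:app}
The method is that of \cite{Los10,SX20}. Every successive approximation below rests on the following form of the Poincar\'e lemma.

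\begin{lem}\label{lem:poincare}
Let $V\subseteq T$ be graded and non-degenerate. Regard $V$ as an abelian Lie superalgebra acting on $\A(T)$ by $\{v,\cdot\}$. Then $H^0(V,\A(T))=\A(V^\perp)$, and the higher cohomology vanishes. If $V=L\oplus L'$ with $L$ and $L'$ graded and isotropic, the same holds for $L$ acting on $\A(T)/\A(T)L$.
\end{lem}
\begin{proof}
By symmetrization, the two modules are $S(V)\otimes\A(V^\perp)$ and $S(L')\otimes\A(V^\perp)$. The action is by all the partial derivatives in the first factor. So each cochain complex is a polynomial de Rham complex tensored with $\A(V^\perp)$.
\end{proof}

These complexes are graded by order, weight and parity. We always choose primitives and their lifts to be homogeneous. Note also that if $a\in A^3$ is even of weight $\eta$, then $\exp\{a,\cdot\}$ is an automorphism of the formal algebra $A$. For $a\in A^{n+1}$ with $n\geq2$, it acts on $b\in A^1$ by $b\mapsto b+\{a,b\}$ modulo $A^{n+1}$.

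\begin{proof}[Proof of Proposition \ref{prop:darboux}]
(1) Start with any homogeneous lift $\iota$. Suppose that
\[
\beta(u,v)=\{\iota u,\iota v\}-\omega(u,v)
\]
takes values in $A^n$, as it does for $n=1$. By the Jacobi identity, its image in $\gr^nA$ is a $2$-cocycle. By Lemma \ref{lem:poincare} there is $\delta:V\to A^{n+1}$ with
\[
\beta(u,v)\equiv\{\iota u,\delta v\}+\{\delta u,\iota v\}\pmod{A^{n+1}}.
\]
Since $\{\delta u,\delta v\}\in A^{2n}$, the error of $\iota-\delta$ lies in $A^{n+1}$. In the limit we obtain a Darboux lift.

Now let $\iota$ be a Darboux lift, and let $w\in A^1$ be homogeneous with linear term in $V^\perp$. Suppose that $\{\iota v,w\}\in A^n$ for all $v$, as holds for $n=1$. The operators $\{\iota v,\cdot\}$ supercommute. So $v\mapsto\{\iota v,w\}$ gives a $1$-cocycle with values in $\gr^nA$. Changing $w$ by an element of $A^{n+1}$, we raise $n$ by one. In the limit $w\in A_\iota$. Thus $\gr A_\iota\supseteq\A(V^\perp)$, and the reverse inclusion is the statement about $H^0$. The subalgebra $A_\iota$ is closed, and stable under $\{\cdot,\cdot\}$, so it is a formal algebra. Its coordinates, together with the image under $\iota$ of a basis of $V$, are coordinates of $A$. This gives the tensor decomposition.

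(2) Let $\iota$ and $\iota'$ be Darboux lifts of complements $V$ and $V'$ of $\rad T$. It suffices to find an automorphism of $A$ taking $\iota(V)$ to $\iota'(V')$. Write $V'=\{v+\phi(v)\mid v\in V\}$ with $\phi:V\to\rad T$. There is an element of $V\cdot\rad T\subseteq\A(T)$ whose bracket with each $v\in V$ is $\phi(v)$. Lift it to an even $a\in A^2$ of weight $\eta$. The derivation $\{a,\cdot\}$ is nilpotent on $T$, hence on every $A/A^n$. So $\exp\{a,\cdot\}$ is an automorphism. Applying it, we may assume $V=V'$.

Suppose now that $\delta=\iota'-\iota$ takes values in $A^n$, with $n\ge2$. Then
\[
\{\iota u,\delta v\}+\{\delta u,\iota v\}=-\{\delta u,\delta v\}\in A^n .
\]
So the image of $\delta$ in $\gr^nA$ is a $1$-cocycle. Choose $a\in A^{n+1}$ with $\delta v\equiv\{a,\iota v\}\pmod{A^{n+1}}$. Then $\exp\{a,\cdot\}\circ\iota\equiv\iota'\pmod{A^{n+1}}$. The product of these automorphisms over all $n$ converges, and it has the required property.
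\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Choose a graded isotropic subspace $\m'\subseteq T$ dual to $\m$ under $\omega$, and put $V=\m\oplus\m'$. Then $V^\perp\cong\m^\perp/\m$ and $\m'\oplus V^\perp\cong T/\m$. So $\m'$ and $V^\perp$ have positive weights.

Let $I=A\m_\varphi$. Use the PBW theorem with the elements of $\m_\varphi$ placed last. It shows that $I$ is closed, that $\gr I=\A(T)\m$, and that $Q_\hbar$ is the span of the homogeneous elements of $A/I$. Since $\{\m_\varphi,\m_\varphi\}\subseteq\m_\varphi$, the Leibniz rule gives $\{I,I\}\subseteq I$.

\emph{Step 1: there is a Darboux lift $\iota$ of $V$ with $\iota(\m)\subseteq I$.}
Suppose that a Darboux lift satisfies $\iota y=i(y)+\delta y$ for $y\in\m$, with $i(y)\in I$ and $\delta y\in A^n$. Every Darboux lift has this form for $n=2$. Expanding $\{\iota y,\iota y'\}=0$ gives
\[
\{y_\varphi,\delta y'\}+\{\delta y,y'_\varphi\}\in I+A^n .
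\]
So $\delta$ defines a $1$-cocycle of the abelian Lie superalgebra on the space $\m$, with values in $\A(T)/\A(T)\m$. By Lemma \ref{lem:poincare} there is $a\in A^{n+1}$ with $\delta y\equiv\{a,\iota y\}\pmod{I+A^{n+1}}$. The Darboux lift $\exp(-\{a,\cdot\})\circ\iota$ maps $\m$ into $I+A^{n+1}$. We pass to the limit, using that $I$ is closed.

\emph{Step 2: the invariants.}
The left ideals $A\iota(\m)\subseteq I$ are closed and have the same associated graded space, so they are equal. By Proposition \ref{prop:darboux}(1), $A/I$ is the space of power series in $\iota(\m')$ with coefficients in $A_\iota$. On it, $\iota(\m)$ acts by $\hbar$ times the partial derivatives. An element of $A/I$ is killed by $\m_\varphi$ if and only if it is killed by $I$, that is, by $\iota(\m)$. So these elements form exactly $A_\iota$. Taking the span of the homogeneous elements, we obtain
\begin{equation}\label{eq:free}
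\mc W_\hbar=(A_\iota)_\pol,\qquad Q_\hbar\cong S(\m')\otimes\mc W_\hbar\quad\text{as right $\mc W_\hbar$-modules.}
\end{equation}
The radical of $V^\perp$ is $\rad T$, and the quotient by it is $K$. So Proposition \ref{prop:darboux} and \eqref{eq:stages} give
\begin{equation}\label{eq:split}
\mc W_\hbar\cong(A^\circ)_\pol\otimes_{\C[\hbar]}\A(K).
\end{equation}

\emph{Step 3: the action of $\m$.}
Let $y\in\m$ act on $Q_\hbar$ by $\hbar^{-1}y_\varphi$, that is, by $\{y,\cdot\}$. This is a representation of $\m$ commuting with the right action of $\mc W_\hbar$. The element $y$ shifts weights by $\wt y-\eta$, and these shifts are the negatives of the weights of $\m'$. So the action is locally nilpotent. Grade $U(\m)$ by the shifts. Its graded dual $U(\m)^\vee$ has the same graded dimension as $S(\m')$.

For a superspace $N$, let $J(N)=U(\m)^\vee\otimes N$ be the locally nilpotent part of the coinduced $\m$-module. For every locally nilpotent $\m$-module $M$ we have
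\[
\Hom_\m(M,J(N))=\Hom_\C(M,N).
\]
Hence $J(N)$ is injective among such modules, and $J(N)^\m=N$.

The projection $Q_\hbar\to\mc W_\hbar$ given by \eqref{eq:free} corresponds to a map of $\m$-modules $\kappa:Q_\hbar\to J(\mc W_\hbar)$. This map is right $\mc W_\hbar$-linear and preserves weights. It is injective on $\m$-invariants, hence injective. By \eqref{eq:free}, the weight spaces on the two sides have the same finite dimensions. So $\kappa$ is bijective.

Setting $\hbar=1$ gives $Q\cong J(\mc W_\hbar/(\hbar-1))$, where $\m$ acts on $Q$ through $y\mapsto y_\varphi$. Taking invariants shows that $\mc W=\mc W_\hbar/(\hbar-1)$. With \eqref{eq:free} and \eqref{eq:split}, this proves (1) and (2).

\emph{Step 4: the equivalence.}
For a $\mc W$-module $N$, Step 3 gives $Q\otimes_{\mc W}N\cong J(N)$ as $\m$-modules. Therefore $N\to\Wh(Q\otimes_{\mc W}N)$ is an isomorphism.

Let $M$ be a $U$-module on which $\m_\varphi$ acts locally nilpotently. By the previous paragraph, the natural map $Q\otimes_{\mc W}\Wh(M)\to M$ is bijective on $\m$-invariants. So it is injective. Its source is an injective object among locally nilpotent $\m$-modules, so its image has an $\m$-stable complement. This complement has no invariants, and hence is zero. This proves (3).
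\end{proof}

\begin{thebibliography}{CKLSS}
\bibitem[AM00]{AM00} A.~Alekseev and E.~Meinrenken, \emph{The non-commutative Weil algebra}, Invent. Math. \textbf{139} (2000), 135--172.
\bibitem[Bl69]{Bl69} R.~Blattner, \emph{Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. \textbf{144} (1969), 457--474.
\bibitem[CCS]{CCS} C.-W.~Chen, S.-J.~Cheng and U.~R.~Suh, \emph{Whittaker modules of central extensions of Takiff superalgebras and finite supersymmetric $W$-algebras}, arXiv:2410.22819.
\bibitem[CKLSS]{CKLSS} T.~Creutzig, V.~Kovalchuk, A.~Linshaw, A.~Song and U.~R.~Suh, \emph{Universal $2$-parameter $\mc N=2$ supersymmetric $\mc W_\infty$-algebra}, arXiv:2604.20750.
\bibitem[DS05]{DS05} M.~Duflo and V.~Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0509198.
\bibitem[EK05]{EK05} A.~Elashvili and V.~Kac, \emph{Classification of good gradings of simple Lie algebras}, Amer. Math. Soc. Transl. Ser. 2 \textbf{213} (2005), 85--104.
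\bibitem[ES22]{ES22} I.~Entova-Aizenbud and V.~Serganova, \emph{Jacobson--Morozov lemma for algebraic supergroups}, arXiv:2007.08731.
\bibitem[ES26]{ES26} I.~Entova-Aizenbud and V.~Serganova, \emph{Balanced and neat elements in quasi-reductive Lie superalgebras}, arXiv:2608.23736.
\bibitem[GG02]{GG02} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002), 243--255.
\bibitem[Gen24]{Gen24} N.~Genra, \emph{Finite $W$-algebras of $\mf{osp}_{1|2n}$ and ghost centers}, arXiv:2210.16729.
\bibitem[GSS25]{GSS25} N.~Genra, A.~Song and U.~R.~Suh, \emph{Principal SUSY and nonSUSY $W$-algebras and their Zhu algebras}, 2025.
\bibitem[GHSS22]{GHSS22} M.~Gorelik, C.~Hoyt, V.~Serganova and A.~Sherman, \emph{The Duflo--Serganova functor, vingt ans apr\`es}, J. Indian Inst. Sci. \textbf{102} (2022), 961--1000.
\bibitem[Ho12]{Ho12} C.~Hoyt, \emph{Good gradings of basic Lie superalgebras}, arXiv:1010.3412.
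\bibitem[K77]{K77} V.~Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.
\bibitem[KT85]{KT85} V.~Kac and I.~Todorov, \emph{Superconformal current algebras and their unitary representations}, Comm. Math. Phys. \textbf{102} (1985), 337--347.
\bibitem[Ko78]{Ko78} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.
\bibitem[Los10]{Los10} I.~Losev, \emph{Quantized symplectic actions and $W$-algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 35--59.
\bibitem[MRS21]{MRS21} A.~Molev, E.~Ragoucy and U.~R.~Suh, \emph{Supersymmetric $W$-algebras}, arXiv:1901.06557.
\bibitem[Pr02]{Pr02} A.~Premet, \emph{Special transverse slices and their enveloping algebras}, with an appendix by S.~Skryabin, Adv. Math. \textbf{170} (2002), 1--55.
\bibitem[SY25]{SY25} R.~Sato and S.~Yanagida, \emph{Zhu algebras of superconformal vertex algebras}, arXiv:2509.13124.
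\bibitem[Se02]{Se02} P.~\v Severa, \emph{Noncommutative differential forms and quantization of the odd symplectic category}, arXiv:math/0210169.
\bibitem[SX20]{SX20} B.~Shu and H.~Xiao, \emph{Super formal Darboux--Weinstein theorem and finite $W$-superalgebras}, J. Algebra \textbf{550} (2020), 242--265.
\end{thebibliography}

\end{document}
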